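\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\NN{{\mathbf N}}
\def\OO{{\mathcal O}}
\def\GG{{\mathcal G}}
\def\Nn{{\mathcal N}}
\DeclareMathOperator{\val}{val}

\title[Characteristic curves and summability of singular PDEs]
{Characteristic curves and summability of all formal solutions of first order
totally characteristic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $t\partial_tu=F(t,x,u,\partial_xu)$ with an irregular
singularity of rank $k$ at $x=0$. Luo, Chen and Zhang proved that its formal
solution is $k$-summable in $x$ under a condition $(F)$, which excludes
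resonance and restricts the terms containing $\partial_xu$. We remove both parts
of this condition. Every formal solution is summable transversally to an analytic
characteristic curve $x=\phi(t)$, for $t$ in a disc independent of the direction.
Resonance adds at most one level of summation. No other curve can be used unless
the solution converges. Two counterexamples show that these results do not extend
to second order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1856, Briot and Bouquet studied the equation $ty'=f(t,y)$, whose formal power
series solutions always converge. G\'erard and Tahara \cite{GT} and Chen and Tahara
\cite{CT} developed the theory of the corresponding partial differential equation
\begin{equation}\label{eq}
t\partial_tu=F(t,x,u,\partial_xu),\qquad u(0,x)=0,
\end{equation}
where $F(t,x,u,p)$ is holomorphic near $0\in\CC^4$ and $F(0,x,0,0)\equiv0$. Put
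$$
b(x)=F_u(0,x,0,0),\qquad \gamma(x)=F_p(0,x,0,0).
$$
We consider throughout the totally characteristic case with irregular singularity:
$$
\gamma(x)=x^{k+1}c(x),\qquad k\ge1,\qquad c_0:=c(0)\ne0.
$$
Let $b_0=b(0)$. If $b_0\notin\NN^*$, there is a unique formal solution. In the
\emph{resonant} case $b_0\in\NN^*$, there may be none, one, or many.

The formal solution generally diverges in both variables. In the non-resonant case,
Chen, Luo and Tahara \cite{CLT} bounded its Gevrey orders. Lastra and Tahara \cite{LT}
extended these bounds to higher order equations and proved them optimal under
positivity assumptions. Summability was established by Luo, Chen and Zhang
\cite[Theorem 1.1]{LCZ}, after their note \cite{LCZ0}, under the condition
$$
b_0\notin\NN^*\qquad\hbox{and}\qquad F_p(t,0,u,p)\equiv0. \leqno(F)
$$
They showed that the formal solution is then holomorphic in $t$ and $k$-summable
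in $x$ in all but countably many directions.

When only the first half of $(F)$ holds, \cite{LCZ} treats semilinear equations and
one fully nonlinear example. For the remaining equations it uses the singular change
of variables $\tau=t/x$, which gives solutions on cones $|t|<R|x|$. Later, the same
authors applied a Borel--Laplace method in two variables to a family of totally
characteristic equations \cite{CLZ}. We know of no earlier summability theorem
covering all equations \eqref{eq}.

\subsection{Main results}

Put $\omega_n=(n-b_0)/c_0$ and
$$
SD=\overline{\{d\in\RR:\ \omega_ne^{-ikd}>0\hbox{ for some }n\ge1\}}.
$$
For $b_0\notin\NN^*$, this is the countable set of directions excluded in \cite{LCZ}.
Let $r=\val(b(x)-b_0)$. We speak of the \emph{two-level case} if $b_0\in\NN^*$ and
$r<k$, and of the \emph{one-level case} otherwise. In the two-level case we write
$b(x)=b_0+b_rx^r+\cdots$ and set
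$$
\kappa=k-r,\qquad SD'=\{d'\in\RR:\ -b_rc_0^{-1}e^{-i\kappa d'}>0\}.
$$

Let $\hat u\in t\CC[[t,x]]$ be any formal solution of \eqref{eq}, and let
$\hat A=F_p(t,x,\hat u,\partial_x\hat u)$. Since $\hat A(0,x)=O(x^2)$, the problem
\begin{equation}\label{phi}
t\phi'=-\hat A(t,\phi),\qquad \phi(0)=0,
\end{equation}
has a unique formal solution. Define formal series $U_j$ and $\chi$ by
$$
\hat u(t,\phi(t)+y)=\sum_{j\ge0}U_j(t)y^j,\qquad
\chi(t)=\exp\int_0^t\partial_x\hat A(s,\phi(s))\,\frac{ds}s .
$$

\begin{theorem}\label{main}
The series $\phi,U_0,U_1,U_2$ converge. Let $D$ be any open disc centered at $0$
on which they are holomorphic and on which $(t,\phi,U_0,U_1)$ stays in the domain of
$F$. Then $\chi$ and all $U_j$ belong to $\OO(D)$, so that
$$
\hat u\in\OO(D)[[z]],\qquad z=\chi(t)\,(x-\phi(t)).
$$
With $t\in D$ as a holomorphic parameter, the following holds.
\begin{enumerate}
\item In the one-level case, $\hat u$ is $k$-summable in $z$ in every direction
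$d\notin SD$.
\item In the two-level case, $\hat u$ is $(k,\kappa)$-summable in $z$ in every
admissible pair of directions $(d,d')$ with $d\notin SD$ and $d'\notin SD'$.
\end{enumerate}
The sums are solutions of \eqref{eq}.
\end{theorem}

Under $(F)$ we have $\phi\equiv0$. As $\chi(0)=1$, we recover \cite[Theorem 1.1]{LCZ}.
Even then the statement is stronger, because the disc obtained in \cite{LCZ} depends
on the direction. The set $SD$, the second level and, for entire $F$, the disc $D$
are all optimal; see \S\ref{comments}. The curve cannot be changed either.

\begin{theorem}\label{rigid}
Suppose that $\hat u\notin\CC\{t,x\}$. Let $\psi\in t\CC\{t\}$, $\psi\neq\phi$, and
$q=\val(\psi-\phi)$. Then $\hat u(t,\psi(t))$ diverges. In the one-level case, this
series is $qk$-summable in all but countably many directions, and its Gevrey order
is exactly $1/(qk)$.
\end{theorem}

Taking $\psi=0$ gives the necessary and sufficient form of $(F)$: \emph{for
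$b_0\notin\NN^*$, the conclusion of \cite[Theorem 1.1]{LCZ} holds if and only if
$\phi\equiv0$ or $\hat u$ converges.} When $\phi\not\equiv0$, one has the following
in the original variables.

\begin{cor}\label{both}
In the one-level case, suppose that $q=\val(\phi)<\infty$. Let $d\notin SD$ and write
$\hat u=\sum\hat u_n(x)t^n$. Each $\hat u_n$ has a $k$-sum $u_n$ in direction $d$.
There are $R>0$ and a sector $S$ of opening $>\pi/k$ bisected by $d$ such that
$\sum u_n(x)t^n$ converges to a solution of \eqref{eq} on $\{x\in S,\ |t|^q<R|x|\}$.
Moreover,
$$
\sum_{n\ge1}\frac{\hat u_n(x)}{\Gamma(1+n/(qk))}\,\tau^n
$$
is $k$-summable in $x$ in direction $d$, with holomorphic parameter $\tau$ near $0$.
If $\hat u$ diverges, the order $1/(qk)$ cannot be lowered.
\end{cor}

This extends to all these equations the result proved for one example in
\cite[Theorem 1.2]{LCZ}. For $q>1$ it also enlarges the cones of
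\cite[Theorem 1.3]{LCZ}.

It is suggested in \cite[\S1.3]{LCZ} that higher order equations could be handled by
multisummability with holomorphic parameters. Without further hypotheses this fails,
already for linear equations.

\begin{theorem}\label{second}
Let $P_0=t\partial_t-x^2\partial_x$.
\begin{enumerate}
\item There is a polynomial $f$ for which the formal solution $\hat u\in t\CC[[t,x]]$ of
$\bigl(t\partial_t-(x^2+t)\partial_x\bigr)P_0u=f$
satisfies $\hat u(t,\psi(t)+y)\notin\CC\{t\}[[y]]$ for every $\psi\in t\CC\{t\}$.
\item Let $\beta=e^{-i\pi/4}$, and let $\hat u=\sum_{n\ge1}\hat u_n(x)t^n$ be the formal
solution of
\begin{equation}\label{counter}
\bigl((1-t)t\partial_t-\beta x^3\partial_x\bigr)P_0u=\frac{tx^2}{1-t}.
\end{equation}
There is an open interval of directions $d$ for which every $\hat u_n$ is
$(2,1)$-summable in $(d,d)$, while $\hat u$ is not $(2,1)$-summable in $(d,d)$ with
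holomorphic parameter $t$ in any disc centered at $0$.
\end{enumerate}
\end{theorem}

Equation \eqref{counter} is non-resonant, and $\partial_x$ enters it only through
$x\partial_x$. It therefore satisfies the natural analogue of $(F)$.

\subsection{Plan of the paper}

Part 1 contains the tools in one variable. Section \ref{s:sum} gives criteria for
summability, and Sections \ref{s:key} and \ref{s:two} treat linear differential
equations on sectors. In Part 2, Section \ref{s:red} reduces \eqref{eq} to a form in
which no derivative is lost, so that Nagumo norms are not needed. Theorem \ref{main}
is proved in Sections \ref{s:nonres} and \ref{s:res}, Theorem \ref{rigid} and
Corollary \ref{both} in Section \ref{s:rigid}, and Theorem \ref{second} in
Section \ref{s:second}.

The idea of translating $x$ along a characteristic appears in \cite[\S9.1]{LCZ} for
semilinear equations, where the characteristic does not depend on the solution. In the
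general case, \eqref{phi} has divergent coefficients. Our starting point is that its
solution converges nevertheless. Deducing summability from exponentially small
differences is the method of Ramis and Sibuya \cite{RS1,RS2} and of Malgrange and Ramis
\cite{MaR}.

\subsection{Notations and related problems}

Directions are taken modulo $2\pi$, and
$I_\ell(d)=[d-\frac\pi{2\ell},d+\frac\pi{2\ell}]$. We write $\OO(D)$ for the functions
holomorphic on $D$, and $\val$ for the valuation at $0$. The letter $C$ denotes
constants that may change from line to line.

Theorem \ref{main} is a summability statement with respect to the germ $x-\phi(t)$, a
point of view developed by Mozo-Fern\'andez and Sch\"afke \cite{MS}. Gevrey estimates in
a germ for other first order equations are given in \cite{CH}, and summable normal forms
of vector fields with one zero eigenvalue in \cite{DK}. We do not compute the Stokes
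constants of \eqref{eq}. Nor do we determine which higher order equations have summable
solutions.

\part{Summable functions and linear equations on sectors}

In this part, functions of $z$ may depend holomorphically on $t$ in a disc $|t|<\rho$,
and all estimates are uniform in $t$. Summability with parameter in $D$ means
summability for every $\rho$ smaller than the radius of $D$.

\section{Summable functions with holomorphic parameters}\label{s:sum}

Let $V$ be an open set of directions. A function is \emph{bounded on $V$} if each
direction of $V$ lies in an open sector, of small radius, on which the function is
holomorphic and bounded. It is \emph{$\ell$-flat on $V$} if it is
$O(\exp(-a|z|^{-\ell}))$ on such sectors, for some $a>0$. Functions that agree for small
$z$ are identified. ``Near a closed arc'' means on an open arc containing it. By Cauchy's
formula, $z\partial_z$ preserves boundedness and $\ell$-flatness.

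We use the following classical facts; see \cite[Chapters 4--7 and 10]{Ba}, where the
coefficients may lie in a Banach space. All levels below are at least $1$.

\smallskip
(A) A series $\hat f=\sum f_jz^j$ is \emph{$\ell$-summable in direction $d$} if some
function $f$ satisfies, near $I_\ell(d)$,
$$
\Bigl|f-\sum_{j<N}f_jz^j\Bigr|\le C^{N+1}\Gamma(1+N/\ell)\,|z|^N\qquad(N\ge0).
$$
We then say that $\hat f$ is an expansion of $f$ of Gevrey order $1/\ell$. The sum $f$
is unique. For a function asymptotic to $\hat f$, the estimate is equivalent to
$|\partial_z^jf|\le C^{j+1}j!\,\Gamma(1+j/\ell)$ near the same arc. The Borel transform
$\sum f_j\xi^j/\Gamma(1+j/\ell)$ of a summable series continues along the ray $d$ with
growth $O(e^{C|\xi|^\ell})$.

(B) Let $k>\kappa$. A pair $(d,d')$ is \emph{admissible} if $I_k(d)\subset I_\kappa(d')$.
A series is \emph{$(k,\kappa)$-summable} in $(d,d')$ if and only if it is the sum of a
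series $k$-summable in $d$ and a series $\kappa$-summable in $d'$. Its sum is the sum of
the two sums, and does not depend on the decomposition.

(C) If $\eta$ is $\ell$-flat near a direction $\theta$, its Cauchy--Heine transform is
bounded near $[\theta,\theta+2\pi]$ on the Riemann surface of the logarithm. It has there
an expansion of Gevrey order $1/\ell$, and its two determinations near $\theta$ differ by
$\eta$.

\begin{lemma}\label{spread}
Let $v$ be holomorphic and bounded on an open sector. If $v=O(\exp(-a|z|^{-\ell}))$ on one
ray of this sector, then $v$ is $\ell$-flat on the arc of the sector.
\end{lemma}

\begin{proof}
Consider the part $s/2<|z|<2s$ of the sector, slit along the ray. At the points $|z|=s$ of
a fixed closed subsector, the harmonic measure of the slit has a positive lower bound. By
scaling, this bound is independent of $s$. The two-constants theorem gives the result.
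\end{proof}

The next proposition is a form of the Ramis--Sibuya theorem. In it, $\Sigma$ and $\Sigma'$
are closed countable sets of directions.

\begin{proposition}\label{RS}
\begin{enumerate}
\item For each $d\notin\Sigma$, let $f^d$ be bounded on an open arc containing $I_k(d)$.
If all differences are $k$-flat on the overlaps, then the $f^d$ are the $k$-sums of one
series.
\item For each $d'\notin\Sigma'$, let $V'_{d'}\supset I_\kappa(d')$ be an open arc. For
each $d\notin\Sigma$ with $I_k(d)\subset V'_{d'}$, let $f^{d,d'}$ be bounded on an open
arc containing $I_k(d)$. Suppose that $f^{d,d'}-f^{\delta,\delta'}$ is always
$\kappa$-flat on the overlap, and is $k$-flat if $d'=\delta'$. Then the $f^{d,d'}$ with
$(d,d')$ admissible are the $(k,\kappa)$-sums of one series.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (2). Fix an admissible pair $(d,d')$, and cut the circle into closed arcs at
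points $\theta_1,\dots,\theta_N$ as follows. The first arc lies in the domain of
$f^{d,d'}$ and contains $I_k(d)$ in its interior. We attach $f^{d,d'}$ to it. The other
arcs are short. Each one that meets $I_\kappa(d')$ lies in some
$I_k(\delta)\subset V'_{d'}$ with $\delta\notin\Sigma$, and we attach $f^{\delta,d'}$ to
it. Each remaining arc lies in some $I_k(\delta)$ with $\delta\notin\Sigma\cup\Sigma'$,
and we attach $f^{\delta,\delta}$ to it.

The jump at $\theta_j$ is $k$-flat if $\theta_j\in I_\kappa(d')$, and $\kappa$-flat
otherwise. Let $H_j$ be its Cauchy--Heine transform. After subtraction of $\sum H_j$, the
attached functions glue to a bounded function on a punctured disc, which extends
holomorphically to $0$. No $\theta_j$ lies in $I_k(d)$. Hence $H_j$ is a $k$-sum in
direction $d$ if $\theta_j\in I_\kappa(d')$, and a $\kappa$-sum in direction $d'$
otherwise. By (B), $f^{d,d'}$ is a $(k,\kappa)$-sum. The expansion is the same for all
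members of the family, since their differences are flat.

The proof of (1) is the same, with all jumps $k$-flat.
\end{proof}

\section{A key lemma}\label{s:key}

Let $\ell\in\NN^*$, $d\in\RR$, $0<\alpha<\pi/4$ and $T>0$. Put
$$
\Omega_T=\bigl\{z=e^{id}(\ell\tau)^{-1/\ell}:\ |\arg(\tau-T)|<\tfrac\pi2+\alpha\bigr\}.
$$
This domain contains a sector around $I_\ell(d)$. It is contained in the sector
$|\arg z-d|<(\frac\pi2+\alpha)/\ell$, $|z|\le(\ell T\cos\alpha)^{-1/\ell}$. In this
section, $\|\cdot\|$ is the supremum norm.

\begin{lemma}[Key Lemma]\label{key}
Let $\omega\ne0$ with $\vartheta:=\arg(\omega e^{-i\ell d})\in[4\alpha,2\pi-4\alpha]$. Let
$\lambda\in\OO(\Omega_T)$ satisfy $|\lambda-\omega|\le\frac12|\omega|\sin2\alpha$. There
is a linear operator $K$ on the bounded holomorphic functions on $\Omega_T$ such that
$$
(\lambda-z^{\ell+1}\partial_z)Kf=f,\qquad
|\omega|\,\|Kf\|+\|z^{\ell+1}\partial_zKf\|\le C_\alpha\|f\|,
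$$
where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
In the variable $\tau$, the equation reads $\partial_\tau y+\mu y=e^{-i\ell d}f$, with
$\mu=e^{-i\ell d}\lambda$. Let $\nu=e^{i(\pi-\vartheta)/2}$. Since
$|\arg\nu|\le\frac\pi2-2\alpha$, the $\tau$-domain is stable under
$\tau\mapsto\tau+s\nu$ for $s\ge0$. Also
$$
\Re(\nu\mu)\le-|\omega|\sin\tfrac\vartheta2+\tfrac12|\omega|\sin2\alpha
\le-\tfrac12|\omega|\sin2\alpha .
$$
Therefore
$$
Kf(\tau)=-\nu e^{-i\ell d}\int_0^\infty
\exp\Bigl(\nu\int_0^s\mu(\tau+s'\nu)\,ds'\Bigr)f(\tau+s\nu)\,ds
$$
is a solution, and $\|Kf\|\le2\|f\|/(|\omega|\sin2\alpha)$. The bound for the derivative
follows from the equation.
\end{proof}

To compare two solutions, we need a weighted estimate on a half-line.

\begin{lemma}\label{ray}
Let $\mu$ and $g$ be continuous on $[s_0,\infty)$, with $g$ bounded,
$|\Re\mu|\ge\sigma>0$ and $|\mu|\le C_1\sigma$. Let $m>0$ be bounded and non-decreasing,
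with $\log m$ Lipschitz of constant $\sigma/2$. Every bounded solution of $v'+\mu v=g$
satisfies
$$
\sigma\|mv\|+\|mv'\|\le C\bigl(\sigma m(s_0)|v(s_0)|+\|mg\|\bigr),
$$
where $C$ depends only on $C_1$.
\end{lemma}

\begin{proof}
If $\Re\mu>0$, use variation of constants from $s_0$. If $\Re\mu<0$, the only bounded
solution is obtained by integrating from $+\infty$. In both cases, the weighted kernel is
at most $e^{-\sigma|s-s'|/2}$. Thus $\|mv\|\le m(s_0)|v(s_0)|+2\|mg\|/\sigma$, and the
equation bounds $mv'$.
\end{proof}

\section{Extension to two levels}\label{s:two}

Let $1\le r<k$ and $\kappa=k-r$. Consider
$$
L=z^rc(z)\bigl(\lambda(z)-z^{\kappa+1}\partial_z\bigr),
$$
where $c,\lambda\in\CC\{z\}$, $c(0)\ne0$ and $\omega:=\lambda(0)\ne0$. A non-zero solution
of $LE=0$ satisfies $\log E\sim-\omega z^{-\kappa}/\kappa$. Hence the radial integral
\begin{equation}\label{J}
Jf(z)=-E(z)\int_0^z\frac{f(s)\,ds}{E(s)\,s^{k+1}c(s)}
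\end{equation}
maps $k$-flat functions to $k$-flat functions, and $LJf=f$. Let
$\Sigma'=\{d':\omega e^{-i\kappa d'}>0\}$.

\begin{lemma}\label{two}
Let $(f^d)_{d\notin\Sigma}$ be as in Proposition \ref{RS}(1), with $f^d=O(z^{k+1})$. There
are a series with $k$-sums $Y^d$ for $d\notin\Sigma$, and a series with $\kappa$-sums
$y^{d'}$ for $d'\notin\Sigma'$, such that
$$
L(Y^d+y^{d'})=f^d,\qquad Y^d-Y^\delta=J(f^d-f^\delta).
$$
On each component of the overlap, $y^{d'}-y^{\delta'}$ is a $\kappa$-flat constant
multiple of $E$.
\end{lemma}

\begin{proof}
Cut the circle into closed arcs, the $j$-th of which lies in the domain of some $f^{d_j}$.
By (C), there are functions $Y_j$ near these arcs, with a common expansion, such that
$Y_j-Y_{j-1}=J(f^{d_j}-f^{d_{j-1}})$. After subtracting one polynomial from all of them,
we may assume $Y_j=O(z^{k+1})$.

Near the $j$-th arc, put $Y^d=Y_j+J(f^d-f^{d_j})$. These definitions agree at the cuts, and
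$Y^d-Y^\delta=J(f^d-f^\delta)$. Hence $h=f^d-LY^d$ is independent of $d$. It is
$O(z^{k+1})$, so it is holomorphic at $0$.

For $d'\notin\Sigma'$, apply Lemma \ref{key} with $\ell=\kappa$ to $h/(z^rc)$. It gives a
bounded solution $y^{d'}$ of $Ly=h$ near $I_\kappa(d')$. The difference of two such
solutions is a bounded multiple of $E$. On a ray with $\Re(\omega z^{-\kappa})\ne0$, the
function $E$ either grows or decays exponentially with order $\kappa$. So the difference
is $\kappa$-flat by Lemma \ref{spread}. Finally, apply Proposition \ref{RS}(1) to both
families.
\end{proof}

\part{Summability of formal solutions}

We return to \eqref{eq} and fix a formal solution $\hat u$. We use the Briot--Bouquet
theorem in the following form \cite[Chapter V]{HS}: if $H$ is holomorphic near
$0\in\CC\times\CC^N$, then every formal solution $Y\in t\CC[[t]]^N$ of $tY'=H(t,Y)$
converges. No non-resonance condition is required.

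\section{Analytical reduction along the characteristic curve}\label{s:red}

\subsection{Convergence along the curve}

\begin{proposition}\label{jets}
The series $\phi,U_0,U_1,U_2$ converge. If $D$ is as in Theorem \ref{main}, then all $U_j$
and $\chi$ belong to $\OO(D)$.
\end{proposition}

\begin{proof}
We have $U_0=\hat u(t,\phi)$ and $U_1=\partial_x\hat u(t,\phi)$. Differentiating \eqref{eq}
gives
$$
t\partial_t\partial_x\hat u=F_x+F_u\partial_x\hat u+F_p\partial_x^2\hat u .
$$
Together with \eqref{eq} and \eqref{phi}, this yields Charpit's system
\begin{equation}\label{charpit}
t\phi'=-F_p,\qquad tU_0'=F-U_1F_p,\qquad tU_1'=F_x+U_1F_u,
\end{equation}
whose right-hand sides are evaluated at $(t,\phi,U_0,U_1)$. By the Briot--Bouquet theorem,
$\phi$, $U_0$ and $U_1$ converge.

In the coordinates $(t,y)$, with $y=x-\phi(t)$, the equation becomes
\begin{equation}\label{tilde}
t\partial_tu=\tilde F(t,y,u,\partial_yu),\qquad
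\tilde F(t,y,u,p)=F(t,\phi+y,u,p)+t\phi'p .
\end{equation}
Moreover, $\tilde F_p(t,0,U_0,U_1)=0$. Expand $\tilde F$ at $(t,0,U_0,U_1)$ and take the
coefficient of $y^j$ in \eqref{tilde}, for $j\ge2$. The series $U_{j+1}$ could enter only
through the linear term in $p$, which vanishes. So $tU_j'$ is a polynomial in
$U_2,\dots,U_j$, whose coefficients are derivatives of $\tilde F$ at $(t,0,U_0,U_1)$. By
induction and the Briot--Bouquet theorem, all $U_j$ converge.

For $j\ge3$, this polynomial has degree at most one in $U_j$, because $U_j^2$ first occurs
with $y^{2j-2}$. Inductively, $U_j$ therefore solves a linear equation whose only singular
point in $D$ is $0$. Hence $U_j\in\OO(D)$.

It follows that $A=\tilde F_p(t,y,\hat u,\partial_y\hat u)$ and
$B=\tilde F_u(t,y,\hat u,\partial_y\hat u)$ belong to $\OO(D)[[y]]$, with
\begin{equation}\label{AB}
A=A_1(t)y+O(y^2),\qquad A(0,y)=\gamma(y),\qquad B(0,y)=b(y).
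\end{equation}
Here $A_1=\partial_x\hat A(t,\phi)$ vanishes at $0$, so $\chi\in\OO(D)$.
\end{proof}

\subsection{The prepared equation}

Fix $\rho$ smaller than the radius of $D$, and an integer $M\ge3k+5$. If $b_0\in\NN^*$ and
$r\ge k$, take $M$ so large that
\begin{equation}\label{mu}
\Re\mu_0<0,\qquad\hbox{where }\ \mu_0:=\lim_{x\to0}\frac{b_0-b(x)}{x^kc(x)}-M .
\end{equation}
Put $b_M(\zeta)=b(\zeta)+M\zeta^kc(\zeta)$.

\begin{proposition}\label{prep}
There are $U,g,\zeta\in\OO(D)[y]$, with $\zeta=\chi(t)y+O(y^2)$, such that the substitution
$u=U+\zeta^Me^gw(t,\zeta)$ transforms \eqref{eq} into
\begin{equation}\label{E}
\bigl(t\partial_t-\gamma(\zeta)\partial_\zeta-b_M(\zeta)\bigr)w
=\GG(w):=\zeta^{k+1}G(t,\zeta,\zeta w,\zeta^{k+2}\partial_\zeta w).
\end{equation}
The function $G(t,\zeta,W,P)$ is holomorphic near $\{|t|\le\rho\}\times\{0\}$, and
\begin{equation}\label{G0}
G(0,\zeta,W,P)=O(|W|^2+|P|^2).
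\end{equation}
The series $\hat u$ corresponds to a formal solution $\hat w\in t\OO(D)[[\zeta]]$.
\end{proposition}

\begin{proof}
Let $X=t\partial_t-A\partial_y$. We first solve, in $\OO(D)[[y]]$,
$$
X\hat\zeta=-\gamma(\hat\zeta),\quad\hat\zeta(0,y)=y,\qquad\qquad
X\hat g=B-b(\hat\zeta),\quad\hat g(0,y)=0,
$$
with $\hat\zeta=\chi y+O(y^2)$. The first equation holds modulo $y^2$, since
$t\chi'=A_1\chi$. Every other coefficient $h_j$ of $y^j$, in $\hat\zeta$ or $\hat g$, must
satisfy
$$
th_j'-jA_1h_j=R_j,
$$
where $R_j\in\OO(D)$ is determined by the coefficients already found. By \eqref{AB}, the
prescribed values satisfy both equations at $t=0$, so $R_j(0)=0$. We may thus take
$h_j=\chi^j\int_0^tR_j\chi^{-j}\,ds/s$.

Let $U,\zeta,g$ be the truncations of $\hat u,\hat\zeta,\hat g$ at degree $2M$ in $y$.
Since $\chi$ has no zero, $(t,\zeta)$ is a coordinate system near
$\{|t|\le\rho,\ y=0\}$. Define $X_U$ and $B_U$ like $X$ and $B$, with $U$ in place of
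$\hat u$. The three holomorphic functions
$$
t\partial_tU-\tilde F(t,y,U,\partial_yU),\qquad X_U\zeta+\gamma(\zeta),\qquad
X_Ug-B_U+b(\zeta)
$$
are divisible by $ty^{2M}$. For $u=U+v$, equation \eqref{tilde} therefore becomes
$$
(X_U-B_U)v=O(t\zeta^{2M})+Q(t,y,v,\partial_yv),
$$
where $Q$ is holomorphic and of order at least two in its last two arguments.

Put $v=\zeta^Me^gw$. The left-hand side is $\zeta^Me^g$ times
$$
\bigl(t\partial_t-\gamma(\zeta)\partial_\zeta-b_M(\zeta)\bigr)w
+O(t\zeta^{2M-1})\,w+O(t\zeta^{2M})\,\partial_\zeta w .
$$
Also, $v$ and $\partial_yv$ are $\zeta^{M-k-2}$ times linear forms in
$(\zeta w,\zeta^{k+2}\partial_\zeta w)$ with holomorphic coefficients. Hence $Q/\zeta^M$
carries the factor $\zeta^{M-2k-4}$, and $M-2k-4\ge k+1$. Division by $\zeta^Me^g$ gives
\eqref{E} and \eqref{G0}. Finally, $\hat w=\zeta^{-M}e^{-g}(\hat u-U)$.
\end{proof}

Write $w=\sum_{n\ge1}w_n(\zeta)t^n$ and $\GG(w)=\sum_{n\ge1}\GG_n(w)t^n$. Then \eqref{E}
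reads
\begin{equation}\label{En}
L_nw_n=\GG_n(w),\qquad L_n=c(\zeta)(\lambda_n-\zeta^{k+1}\partial_\zeta),\qquad
\lambda_n=\frac{n-b_M(\zeta)}{c(\zeta)} .
\end{equation}
By \eqref{G0}, $\GG_n(w)$ is $\zeta^{k+1}$ times a polynomial in the $w_j$ and
$\zeta^{k+1}w_j'$ with $j<n$, with coefficients holomorphic in $\zeta$.

Each $L_n$ is injective on $\CC[[\zeta]]$. Indeed, the leading term of $L_n\zeta^j$ is
$(n-b_0)\zeta^j$ if $n\ne b_0$. If $n=b_0$, it is $-b_r\zeta^{j+r}$ for $r<k$, and
$c_0(\mu_0-j)\zeta^{j+k}$ for $r\ge k$. Consequently, \emph{$\hat w$ is the only solution of
\eqref{E} in $t\CC[[t,\zeta]]$.}

\section{Proof of Theorem \ref{main} in the non-resonant case}\label{s:nonres}

Put $n_0=b_0$ if $b_0\in\NN^*$, and $n_0=0$ otherwise. We prove the two propositions of this
section for any $n_0$. Uniformly for $n\ge1$ with $n\ne n_0$,
\begin{equation}\label{lam}
C^{-1}n\le|\omega_n|\le Cn,\qquad|\lambda_n(\zeta)-\omega_n|\le Cn|\zeta| .
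\end{equation}

\subsection{Contraction mapping in a Banach algebra}

For a set $S$ in the $\zeta$-plane and a bounded weight $m>0$ on $S$, put
$$
\|w\|_S=\sum_n\rho^n\sup_S|w_n|,\qquad
\Nn_{S,m}(w)=\|m\,t\partial_tw\|_S+\|m\,\zeta^{k+1}\partial_\zeta w\|_S,
$$
and $\Nn_S=\Nn_{S,1}$. We call $w=\sum_{n\ge1}w_nt^n$ \emph{tame} on an open arc if each
direction of the arc lies in an open sector $S$ with $\Nn_S(w)<\infty$. Tame functions are
bounded for $|t|<\rho$.

The norm $\|\cdot\|_S$ is submultiplicative, and the Taylor series of $G$ in $(t,W,P)$
converges normally for $|t|\le\rho$ and small $\zeta,W,P$. So for each $\Lambda>0$ there
are $R_0$ and $C$ with the following property. If $S\subset\{|\zeta|\le R\}$, $R\le R_0$,
and $\Nn_S(w),\Nn_S(\tilde w)\le\Lambda$, then
\begin{equation}\label{lip}
\|\GG(w)\|_S\le CR,\qquad
\|m(\GG(w)-\GG(\tilde w))\|_S\le CR\,\Nn_{S,m}(w-\tilde w).
\end{equation}

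\begin{proposition}\label{exist}
Let $d\notin SD$. Let $h=\sum_{1\le n\le n_0}h_nt^n$ be tame near $I_k(d)$ and satisfy
\eqref{E} modulo $t^{n_0+1}$, with $h=0$ if $n_0=0$. Then \eqref{E} has a solution
$w=h+O(t^{n_0+1})$ that is tame near $I_k(d)$.
\end{proposition}

\begin{proof}
Since $SD$ is closed, we can choose $\alpha$ so small that all $\omega_n$ with $n\ne n_0$
satisfy the angular condition of Lemma \ref{key}, for $\ell=k$. Decreasing $\alpha$, we may
assume that $\Nn_{\Omega_T}(h)<\infty$ for large $T$. By \eqref{lam}, for large $T$ the
lemma gives right inverses $K_n$ of $L_n$ on $\Omega_T$ such that
$$
n\sup|K_nf|+\sup|\zeta^{k+1}\partial_\zeta K_nf|\le C\sup|f|,
$$
with $C$ independent of $n$ and $T$. By \eqref{lip}, if $T$ is large enough, the map
$$
w\longmapsto h+\sum_{n>n_0}t^nK_n\GG_n(w)
$$
is a contraction of the complete set
$\{w=h+O(t^{n_0+1}):\Nn_{\Omega_T}(w-h)\le1\}$. Its fixed point is the required solution.
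\end{proof}

\subsection{Difference of two solutions}

\begin{proposition}\label{compare}
Let $w$ and $\tilde w$ be tame solutions of \eqref{E} on an open arc $V$, and let
$1\le\ell\le k$. If $n_0>0$, assume that $w_{n_0}-\tilde w_{n_0}$ is $\ell$-flat on $V$.
Then $v=w-\tilde w$ is $\ell$-flat on $V$.
\end{proposition}

\begin{proof}
Let $\theta\in V$ satisfy $\Re(c_0^{-1}e^{-ik\theta})\ne0$ and
$\Re(\omega_ne^{-ik\theta})\ne0$ for all $n\ge1$, $n\ne n_0$. This excludes countably many
directions. By Lemma \ref{spread}, it suffices to estimate $v$ on such a ray.

Let $S$ be the part of the ray where $s=1/(k|\zeta|^k)\ge s_0$. On $S$, \eqref{En} gives
$$
\partial_sv_n+e^{-ik\theta}\lambda_nv_n
=e^{-ik\theta}\bigl(\GG_n(w)-\GG_n(\tilde w)\bigr)/c(\zeta).
$$
By \eqref{lam} and the choice of $\theta$, there is $\sigma>0$ such that
$|\Re(e^{-ik\theta}\lambda_n)|\ge\sigma n$ for all $n\ne n_0$ and all large $s_0\ge1$.

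For $T>s_0$, put $m_T(s)=\exp(a\min(s,T)^{\ell/k})$, where $0<a\le\sigma/2$. If $n_0>0$,
take $a$ so small that $m_Tv_{n_0}$ and $m_T\zeta^{k+1}v_{n_0}'$ are bounded on $S$
independently of $T$. Apply Lemma \ref{ray} to each $v_n$ with $n\ne n_0$, multiply by
$\rho^n$, and sum. With \eqref{lip} and $R=(ks_0)^{-1/k}$, we get
$$
\Nn_{S,m_T}(v)\le C'+CR\,\Nn_{S,m_T}(v).
$$
Here $C'$ collects the values at $s_0$ and the term of index $n_0$, and does not depend on
$T$. The constant $C$ depends on neither $T$ nor $s_0$. The left-hand side is finite, since
$m_T$ is bounded. Choose $s_0$ with $CR\le1/2$ and let $T\to\infty$. Then
$|v|\le2C'\exp(-as^{\ell/k})$ on $S$.
\end{proof}

\subsection{Conclusion for $n_0=0$}\label{concl}

Propositions \ref{exist} and \ref{compare} give solutions $w^d$ near $I_k(d)$, for
$d\notin SD$, whose differences are $k$-flat. By Proposition \ref{RS}, they have a common
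asymptotic expansion. It solves \eqref{E} formally and vanishes at $t=0$, so it equals
$\hat w$.

Put $u^d=U+\zeta^Me^gw^d(t,\zeta)$. We have $\zeta=z(1+O(z))$ uniformly for $|t|\le\rho$.
So, as functions of $(t,z)$, the $u^d$ are bounded on the same open arcs, have $k$-flat
differences, and are asymptotic to $\hat u$. Proposition \ref{RS}, now applied in the
variable $z$, shows that they are the $k$-sums of $\hat u$. They solve \eqref{eq} by
construction, and $\rho$ is any number smaller than the radius of $D$. \qed

\section{The resonant case and comments}\label{s:res}

\subsection{End of the proof of Theorem \ref{main}}

Let $n_0=b_0\in\NN^*$. Modulo $t^{n_0}$, equation \eqref{E} has no resonant index. The
proofs of Propositions \ref{exist} and \ref{compare} apply unchanged to this truncated
equation. For $d\notin SD$, they give tame solutions $h^d=\sum_{n<n_0}w^d_nt^n$ near
$I_k(d)$, with $k$-flat differences. The functions $f^d=\GG_{n_0}(h^d)$ are then
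$O(\zeta^{k+1})$ and have $k$-flat differences. We must solve
\begin{equation}\label{mode}
L_{n_0}w_{n_0}=f^d .
\end{equation}

\emph{Suppose that $r\ge k$.} The equation $L_{n_0}E=0$ has a solution
$E=\zeta^{\mu_0}(1+O(\zeta))$. By \eqref{mu}, $E(\zeta)/E(s)$ is bounded for $s$ on the
segment from $0$ to $\zeta$. So formula \eqref{J} defines bounded solutions
$w^d_{n_0}=Jf^d$ of \eqref{mode}, with $k$-flat differences. Proposition \ref{exist} extends
$h^d+w^d_{n_0}t^{n_0}$ to a tame solution $w^d$. By Proposition \ref{compare}, the
differences of the $w^d$ are $k$-flat. We conclude as in \S\ref{concl}.

\emph{Suppose that $r<k$.} Then $L_{n_0}$ has the form considered in Section \ref{s:two},
with $\omega=-b_r/c_0$ and $\Sigma'=SD'$. Take $Y^d$ and $y^{d'}$ from Lemma \ref{two}, and
let $V'_{d'}\supset I_\kappa(d')$ be the arc on which $y^{d'}$ is bounded. Whenever
$I_k(d)\subset V'_{d'}$, Proposition \ref{exist} extends
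$$
h^d+(Y^d+y^{d'})\,t^{n_0}
$$
to a tame solution $w^{d,d'}$ near $I_k(d)$. The coefficient of $t^{n_0}$ in
$w^{d,d'}-w^{\delta,\delta'}$ is $\kappa$-flat, and it is $k$-flat if $d'=\delta'$. By
Proposition \ref{compare}, the same holds for the whole difference. We conclude as in
\S\ref{concl}, using Proposition \ref{RS}(2). \qed

\subsection{Comments}\label{comments}

\emph{The singular directions.} Consider
$$
t\partial_tu=b_0u+c_0x^{k+1}\partial_xu+x^k\sum_{n\ge1,\ n\ne b_0}t^n .
$$
Here $z=x$, and for $n\ne b_0$ the coefficient of $t^n$ in a formal solution is
$$
\frac{x^k}{n-b_0}\sum_{j\ge0}j!\,\Bigl(\frac{kx^k}{\omega_n}\Bigr)^j .
$$
This Euler series is not $k$-summable in the directions with $\omega_ne^{-ikd}>0$. Since
directions of summability form an open set, every direction of $SD$ is singular.

\emph{The second level.} The equation $t\partial_tu=(1+x)u+x^3\partial_xu+tx^2$ has $k=2$
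and $\kappa=1$. Its formal solution is $t\sum_{j\ge0}j!\,(-x)^{j+1}$, which is not of Gevrey
order $1/2$. So the level $\kappa$ cannot be omitted.

\emph{The disc.} If $F$ is entire, $D$ may be taken to be the largest disc on which
$\phi,U_0,U_1,U_2$ are holomorphic. On a larger disc, the curve or one of the first three
coefficients is already singular.

\emph{Computing the curve.} At the origin, the Jacobian matrix of \eqref{charpit} with
respect to $(\phi,U_0,U_1)$ has eigenvalues $0,b_0,b_0$. If $b_0\notin\NN^*$, the curve is
therefore determined by \eqref{charpit} alone. For the example
$t\partial_tu=a(x)t+x^2\partial_xu+t(\partial_xu)^2$ of \cite{LCZ}, one finds
$\phi=-a'(0)t^2+\cdots$. This explains the Gevrey order $1/2$ in $t$ found there.

\section{Theorem \ref{rigid} and summability in both variables}\label{s:rigid}

\subsection{Proof of Theorem \ref{rigid}}

In the two-level case, we use only directions $d\notin SD\cup SD'$, and write $u^d$ for the
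sum in $(d,d)$. On the curve $x=\psi(t)$ we have $z=z(t)=at^q+\cdots$, with $a\ne0$. Let
$\hat f(t)=\hat u(t,\psi(t))$.

Suppose that $v$ is the $\ell$-sum of $\sum v_j(t)z^j$ in direction $d$. Then $v(t,z(t))$ is
the $q\ell$-sum of $\sum v_j(t)z(t)^j$ in every direction $\vartheta$ with
$q\vartheta+\arg a\equiv d$. Indeed, $v(t,z(t))$ differs from $\sum_{j<N}v_j(t)z(t)^j$ by at
most $C^{N+1}\Gamma(1+N/\ell)|t|^{qN}$. This finite sum is holomorphic and bounded by
$C^{N+1}\Gamma(1+N/\ell)$ on a fixed disc, so Cauchy's estimate gives a bound of the same
form for its Taylor remainder of order $qN$.

Thus $u^d(t,\psi(t))$ is the $qk$-sum of $\hat f$ in the one-level case. By (B), it is the
$(qk,q\kappa)$-sum of $\hat f$ in the two-level case.

Assume now that $\hat f$ converges. Then every $u^d(t,\psi(t))$ equals its ordinary sum.
Hence, on a sector where two sums overlap, $v=u^d-u^\delta$ vanishes on a piece of the curve
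tending to the origin. It also solves a linear equation
$$
t\partial_tv=A^*\partial_xv+B^*v,\qquad
A^*=\int_0^1F_p(t,x,u^\delta+sv,\partial_xu^\delta+s\partial_xv)\,ds,
$$
with $B^*$ defined likewise from $F_u$. The function $A^*$ is asymptotic to $\hat A$. By
\eqref{phi} and \eqref{AB}, $A^*=-t\phi'+A_1(t)y+O(y^2)$ with $A_1(0)=0$. On the curve we
obtain
$$
t\psi'+A^*(t,\psi(t))=qa\,t^q(1+o(1))\ne0\qquad(t\to0).
$$
So the curve is transversal to the vector field $t\partial_t-A^*\partial_x$. It follows that
$v$ vanishes on an open set, and hence on the whole overlap. The sums $u^d$ then glue to a
bounded holomorphic function on $\{|t|<\rho,\ 0<|z|<R\}$. It extends across $z=0$, so
$\hat u$ converges. This contradiction proves that $\hat f$ diverges.

Finally, in the one-level case, suppose that $\hat f$ has Gevrey order smaller than $1/(qk)$.
Its Borel transform of level $qk$ is then an entire function of finite order. It is
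$O(e^{C|\xi|^{qk}})$ on each ray of a dense set, with $C$ depending on the ray. The
Phragm\'en--Lindel\"of principle, applied on finitely many narrow sectors, gives such a bound
in the whole plane. Then $\hat f$ converges, which is impossible. \qed

\subsection{Proof of Corollary \ref{both}}

Put $v(t,y)=u^d(t,\phi(t)+y)$. As $\chi(0)=1$, for $t$ in a small disc this is a $k$-sum in
$y$ on a sector $S_1$ around $I_k(d)$. Let $S$ be a slightly smaller sector. If $R$ is small,
$x\in S$ and $|t|^q<R|x|$, then $x-\phi(t)\in S_1$. So $u^d(t,x)=v(t,x-\phi(t))$ is
holomorphic on this domain, and its Taylor series $\sum u_n(x)t^n$ converges there.

By Taylor's formula, $u_n(x)$ is the coefficient of $t^n$ in
$$
\sum_{j\le n/q}\frac{(-\phi(t))^j}{j!}\,\partial_y^jv(t,x).
$$
Hence $u_n$ is asymptotic to $\hat u_n$. The derivative bounds in (A) and Cauchy's estimate
in $t$ give, on $S$,
$$
|u_n^{(l)}(x)|\le C^{n+l+1}\,l!\ \Gamma\Bigl(1+\frac lk\Bigr)\,
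\Gamma\Bigl(1+\frac n{qk}\Bigr).
$$
By (A), this proves both summability assertions. The last assertion is Theorem \ref{rigid}
with $\psi=0$. \qed

\section{Equations of second order}\label{s:second}

Each first order factor in Theorem \ref{second} is bijective on $t\CC[[t,x]]$. So the formal
solutions exist and are unique.

\subsection{Proof of Theorem \ref{second}(1)}

Let $P_1=t\partial_t-(x^2+t)\partial_x$ and $\hat e(x)=\sum_{j\ge0}j!\,x^{j+1}$, so that
$P_0(t\hat e)=tx$. The solution $\hat v=t\hat e+O(t^2)$ of $P_1v=tx$ diverges, and its
characteristic curve is $\phi=-t+\cdots$. The two series $\hat u=P_0^{-1}\hat v$ and
$\hat u+t\hat e$ both solve equations $P_1P_0u=f$ with $f$ a polynomial.

Suppose that one of them lies in $\CC\{t\}[[x-\psi(t)]]$. Applying $P_0$ shows that $\hat v$
does too, so $\psi=\phi$ by Theorem \ref{rigid}. They cannot both lie in
$\CC\{t\}[[x-\phi(t)]]$, since $t\hat e(\phi(t))$ diverges. So at least one of the two
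equations has the stated property. \qed

\subsection{Proof of Theorem \ref{second}(2)}

The series $\hat v=\sum_{j\ge0}j!\,(2\beta)^jx^{2j+2}$ satisfies
$\hat v-\beta x^3\hat v'=x^2$. Therefore $P_0\hat u=\hat v(x)\,t/(1-t)$, that is,
$$
(n-x^2\partial_x)\hat u_n=\hat v\qquad(n\ge1).
$$
For $d\notin\frac\pi8+\pi\mathbf Z$, the $2$-sum of $\hat v$ is
$$
v^d(x)=\int_0^{\infty e^{2id}}\frac{e^{-\xi/x^2}}{1-2\beta\xi}\,d\xi .
$$
Apply Lemma \ref{two} with $k=2$, $\kappa=1$, $L=x(n-x^2\partial_x)$, $E=e^{-n/x}$ and
$f^d=xv^d$. It shows that $\hat u_n$ is $(2,1)$-summable in $(d,d)$, with sum
$u_n^d=Y^d+y^d$, for all $d$ in $(0,\frac\pi8)\cup(\frac\pi8,\frac\pi4)$.

Let $0<d<\frac\pi8<\delta<\frac\pi4$. The arc $I_1(d)\cap I_1(\delta)$ contains the direction
$d+\frac\pi2$, in which $E$ is unbounded. Hence $y^d=y^\delta$. By the residue theorem,
$v^\delta-v^d$ is a non-zero multiple of $\exp(-1/(2\beta x^2))$. On the ray
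$\arg x=\pi/8$, formula \eqref{J} then gives
\begin{align*}
u_n^\delta(x)-u_n^d(x)
&=C_0\,e^{-n/x}\int_{1/|x|}^\infty
\exp\bigl(n\sigma e^{-i\pi/8}-\sigma^2/2\bigr)\,d\sigma\\
&=C_0\,e^{-n/x}\Bigl(\sqrt{2\pi}\,e^{\beta n^2/2}+O(e^{n/|x|})\Bigr),
\end{align*}
where $C_0\ne0$ does not depend on $n$. Since $\Re\beta>0$, for fixed $x$ this grows faster
than any geometric sequence.

Suppose that $\hat u$ were summable with holomorphic parameter in both $(d,d)$ and
$(\delta,\delta)$. The Taylor coefficients of the two sums would be $u_n^d$ and $u_n^\delta$.
By analytic continuation, the formula above would hold on a segment of the ray independent of
$n$. This contradicts Cauchy's estimate in $t$. Hence at least one of the intervals
$(0,\frac\pi8)$ and $(\frac\pi8,\frac\pi4)$ contains no direction of summability of $\hat u$.
\qed

\medskip
In this example, the lower level acts on infinitely many coefficients $\hat u_n$. In the
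resonant case of \eqref{eq}, only the operator $L_{n_0}$ has the lower level, which is why the
obstruction does not arise there.

\end{document}
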